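\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ob}{\overline\Omega}

\begin{document}
\title[Capillary parabolic $p$-Laplacian equations by blow-up]{A Blow-Up Proof of Well-Posedness for Parabolic $p$-Laplacian Equations with Capillary-Type Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the existence, regularity and uniqueness theorem of Gao, Yan and Zhou for the parabolic $p$-Laplacian equation with the boundary condition $|Du|^{q-1}u_\nu=-\phi$, $q>0$. Existence and regularity come from a single elliptic estimate, which we obtain by blow-up from a Liouville theorem in the half-space. Uniqueness comes from an explicit test function. The argument uses no convexity of the domain, and it gives H\"older continuity of $Du$ up to the boundary for every $q>0$.
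\end{abstract}
\maketitle

\section{Introduction}
In this paper, we are concerned with the problem
\begin{equation}\label{par}
\left\{\begin{aligned}
& u_t=\dv(|Du|^{p-2}Du)+f(x,u) &&\text{in }\Omega\times(0,\infty),\\
& u(x,0)=u_0(x) &&\text{in }\Omega,\\
& |Du|^{q-1}u_\nu=-\phi(x) &&\text{on }\partial\Omega\times(0,\infty).
\end{aligned}\right.
\end{equation}
Here $p>1$, $q>0$, and $\Omega\subset\R^n$ is a bounded $C^{2,\beta}$ domain, $0<\beta<1$, with inward unit normal $\nu$. For $\e\ge0$ we put
$$
a_\e(\xi)=(\e^2+|\xi|^2)^{\frac{p-2}2}\xi,\qquad b_\e(\xi)=(\e^2+|\xi|^2)^{\frac{q-1}2}\xi,\qquad a_\e(0)=b_\e(0)=0.
$$
Our hypotheses on the data are those of Gao-Yan-Zhou \cite{GYZ}. The source term satisfies
\begin{equation}\label{f}
f\in C^{1,\beta}(\Ob\times\R),\qquad f_z(x,z)\le0,\qquad |f|+|D_xf|\le L.
\end{equation}
The function $u_0$ is smooth on $\Ob$ and, with $\phi_\e:=-b_\e(Du_0)\cdot\nu$,
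\begin{equation}\label{u0}
a_0(Du_0)\in C^1(\Ob),\qquad \phi_0=\phi,\qquad \|\phi_\e\|_{C^2(\partial\Omega)}\le L\quad\text{for all small }\e\ge0.
\end{equation}

For the elliptic $p$-Laplacian, interior H\"older continuity of the gradient is classical; see DiBenedetto \cite{D} and Tolksdorf \cite{T}. Lieberman \cite{L88} extended it to the boundary in the conormal case $q=p-1$. We write $\alpha_0$ and $\alpha_1$ for the exponents in these two estimates, which are recalled in Section~\ref{classical}. Nonlinear oblique conditions for uniformly elliptic equations were studied by Lieberman-Trudinger \cite{LT}. For equations of the form $|Du|^\gamma F(D^2u)=f$ with a linear boundary condition, $C^{1,\alpha}$ estimates are due to Milakis-Silvestre \cite{MS}, Banerjee-Verma \cite{BV}, Byun-Kim-Oh \cite{BKO} and Byun-Kim-Kim \cite{BKK}, among others. In these four works $F$ is independent of $Du$, so they do not cover the $p$-Laplacian.

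Problem \eqref{par} was treated in \cite[Theorem 1.1]{GYZ} on strictly convex domains, and we know of no other proof of that theorem. It has three separate parts. A Bernstein argument, which uses the convexity, bounds $Du$. For $q=1$, boundary regularity is derived from sup- and inf-convolutions, the equivalence of weak and viscosity solutions, the boundary H\"older estimate of \cite{BKO}, and an improvement of flatness in several regimes. Uniqueness is reduced to a general theorem of Barles \cite{B}.

Our main result contains \cite[Theorem 1.1]{GYZ}.

\begin{theorem}\label{main}
Assume $\Omega$ is a bounded $C^{2,\beta}$ domain, $p>1$, $q>0$, and \eqref{f}, \eqref{u0} hold. Then \eqref{par} has a viscosity solution $u$ which is Lipschitz on $\Ob\times[0,\infty)$. It satisfies
\begin{equation}\label{holder}
|Du(x,t)-Du(y,s)|\le M\big(|x-y|^\alpha+|t-s|^{\frac\alpha{1+\alpha}}\big)\quad\text{for all }t,s\ge0
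\end{equation}
in each of the following cases:
\begin{itemize}
\item $x,y\in\Ob$, $0<\alpha<\alpha_0$ and $\alpha\le1/q$ (for $q=1$, this is every $\alpha\in(0,\alpha_0)$);
\item $x,y\in\Ob$, $q=p-1$ and $\alpha=\alpha_1$;
\item $x,y\in\Omega'\subset\subset\Omega$ and $\alpha=\alpha_0$, with $M$ depending also on $\Omega'$.
\end{itemize}
If $p\ge2$, and if $q=1$ or $\phi$ has no zero on $\partial\Omega$, then there is no other Lipschitz viscosity solution.
\end{theorem}

The Lipschitz bound and the boundary regularity both follow from one elliptic estimate. It does not involve $\sup|u|$.

\begin{theorem}\label{ell}
Assume $0<\alpha<\alpha_0$, $\alpha\le1/q$ and $0\le\e\le1$. Let $u\in C^{1,\alpha}(\Ob)$ satisfy
\begin{equation}\label{elleq}
\dv a_\e(Du)=g\quad\text{weakly in }\Omega,\qquad b_\e(Du)\cdot\nu=-\phi\quad\text{on }\partial\Omega,
\end{equation}
where $\|g\|_{L^\infty(\Omega)}+\|\phi\|_{C^{0,1}(\partial\Omega)}\le L$. Then $\|Du\|_{C^\alpha(\Ob)}\le C(n,p,q,\alpha,L,\Omega)$.
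\end{theorem}

This estimate in turn rests on a Liouville theorem in $H=\{x\in\R^n:x_n>0\}$.

\begin{theorem}\label{liou}
Assume $0<\alpha<\alpha_0$, $\e\ge0$ and $c\in\R$. Let $w\in C^{1,\alpha}_{\rm loc}(\overline H)$ satisfy
\begin{equation}\label{model}
\dv a_\e(Dw)=0\quad\text{weakly in }H,\qquad b_\e(Dw)\cdot e_n=c\quad\text{on }\partial H.
\end{equation}
If $|Dw(x)|\le C(1+|x|)^\alpha$, then $w$ is affine.
\end{theorem}

We now describe the method and its sources. As in \cite{GYZ}, we regard $u_t$ as a bounded right-hand side. We build the solution by Rothe's implicit time discretization \cite{R}, so no parabolic regularity theory is needed. Theorem~\ref{ell} is proved by Simon's blow-up method \cite{S}. Its advantage here is that the limits are $C^1$ and satisfy the boundary condition pointwise. The case $c=0$ of Theorem~\ref{liou} is then a plain reflection.

For $c\ne0$ we use two maximum principle arguments. The first is the Ishii-Lions method \cite{IL}, applied to the distance from a plane as in \cite{IS,AP}; we double only the tangential variables. The second uses the subsolution $|D'w+e|^2$, a device of Ladyzhenskaya-Ural'tseva \cite{LU} which was adapted to oblique problems in \cite{LT}.

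For uniqueness we double the variables as in \cite{CIL,B}, with a penalization that vanishes to high order as in \cite{OS}. When $\phi$ has no zero, the test function is essentially the Legendre transform of the auxiliary function of \cite{WWX,GYZ}; see \cite{IK} for an earlier use of convex duality in such constructions. When $q=1$, a scalar multiplier enforces the boundary condition.

At two points we could not follow \cite{GYZ}, and the arguments below are independent of it. The first is the range of scales on which the Neumann datum is comparable to the gradient. Step 5 of the boundary iteration in \cite[Section 4.2]{GYZ} skips these scales; here they are covered by the case $c\neq0$ of Theorem~\ref{liou}. The second is the comparison principle for $2<p<4$, where the square root of the diffusion matrix is not Lipschitz at $Du=0$. This is the reason for our flat penalization.

Section 2 fixes the notion of solution, proves the comparison principle and lists the classical estimates that we use. Theorem~\ref{liou} is proved in Section 3, and Theorems~\ref{ell} and~\ref{main} in Section 4.

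\section{Preliminaries}
\subsection{Notion of solution}
Write $\Delta_pu=\dv a_0(Du)$ and $B(x,\xi)=b_0(\xi)\cdot\nu(x)+\phi(x)$. Since $q>0$, for a fixed tangential part of $\xi$ the number $b_\e(\xi)\cdot\nu$ is a strictly increasing function of $\xi\cdot\nu$. We use the definition of \cite{JLM,GYZ}.

\begin{definition}
A continuous function $u$ on $\Ob\times[0,\infty)$ is a viscosity supersolution of \eqref{par} if $u(\cdot,0)\ge u_0$ and the following holds. Let $\varphi\in C^2$ touch $u$ strictly from below at $(x_0,t_0)$, $t_0>0$, with $D\varphi(x,t)\ne0$ at nearby points with $x\ne x_0$. Then
\begin{equation}\label{visc}
\limsup_{(x,t)\to(x_0,t_0),\ x\ne x_0}\big(\varphi_t-\Delta_p\varphi-f(x,u)\big)\ge0,
\end{equation}
or else $x_0\in\partial\Omega$ and $B(x_0,D\varphi(x_0,t_0))\le0$. Subsolutions are defined symmetrically, and a solution is both a sub- and a supersolution.
\end{definition}

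For $p\ge2$ the operator is continuous, and this is the usual notion of \cite[Sections 7, 8]{CIL}. Indeed, after an arbitrarily small change of its Hessian, any test function can be replaced by a quadratic polynomial with invertible spatial Hessian.

\subsection{Comparison principle}
We write $X[\eta]=X\eta\cdot\eta$. We use the theorem on sums \cite[Theorem 8.3]{CIL} in the following form. Let $u_1,u_2$ be Lipschitz, let $\Phi$ be $C^2$, and let $u_1(x,t)-u_2(y,t)-\Phi(x,y,t)$ have a maximum over $\Ob\times\Ob\times(0,T)$. Then for each $r>0$ there are, at that point, a limiting superjet $(\tau_1,D_x\Phi,X)$ of $u_1$ and a limiting subjet $(\tau_2,-D_y\Phi,Y)$ of $u_2$, relative to $\Ob$, such that
\begin{equation}\label{sums}
\tau_1-\tau_2=\Phi_t,\qquad X[\eta]-Y[\eta']\le D^2_{(x,y)}\Phi[(\eta,\eta')]+r(|\eta|^2+|\eta'|^2).
\end{equation}

\begin{lemma}\label{comp}
Assume $p\ge2$, and either {\rm(a)} $q=1$, or {\rm(b)} $|\phi|\ge3\mu>0$ on $\partial\Omega$. If $u_1$ is a Lipschitz subsolution and $u_2$ a Lipschitz supersolution of \eqref{par}, then $u_1\le u_2$.
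\end{lemma}

\begin{proof}
\textbf{Step 1.} We define the test function. Extend $\phi$ to a $C^2$ function on $\R^n$, and take $d\in C^2_c(\R^n)$ with $Dd=\nu$ on $\partial\Omega$. Let $\nu_r$ be the mollification of $Dd$ at scale $r$. Then $|\nu_r-Dd|\le Cr$, $|D\nu_r|\le C$, and $r|D^2\nu_r|\to0$ uniformly as $r\to0$.

Fix $\theta\in(0,1)$, with $\theta<p-2$ if $p>2$. Let $G(\zeta)=\int_0^{|\zeta|}\rho(s)\,ds$, where $\rho$ is an increasing $C^1$ function with $\rho(s)=s^{1/\theta}$ near $0$ and $\rho(s)=s^{1/q}$ for $s\ge\mu$. In case (a) take $\mu=1$. Then $G$ is $C^2$ and superlinear, and
\begin{equation}\label{G}
|D^2G|\le C|DG|^{1-\theta}\quad\text{on bounded sets}.
\end{equation}
For $x,y\in\Ob$ and $|\lambda|\le\Lambda$, put
\begin{align*}
\text{(a)}\quad&\Theta=rG(\zeta)-r\lambda\phi(x), &\zeta&=\tfrac{x-y}r-\lambda\nu_r(x);\\
\text{(b)}\quad&\Theta=rG(\zeta), &\zeta&=\tfrac{x-y}r-\phi(x)\nu_r(x).
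\end{align*}
Suppose the lemma is false. Then $u_1-u_2-\gamma/(T-t)$ is positive somewhere in $\Ob\times[0,T)$, for some $T,\gamma>0$. Let $(x,y,t,\lambda)$ maximize
$$
\Psi=u_1(x,t)-u_2(y,t)-\Theta+Kr\big(d(x)+d(y)\big)-\frac\gamma{T-t}.
$$
We choose first $\Lambda$ large, then $K$ large, and then let $r\to0$.

The inequality $\Psi(x,y,t,\lambda)\ge\Psi(x,x,t,0)$ and the Lipschitz bound give $G(\zeta)\le C(1+|\zeta|+\Lambda)$. Here $C$ is independent of $\Lambda$, $K$ and $r$ once $Kr\le1$. As $G$ is superlinear, we can fix $\Lambda$ so that $|\zeta|\le\Lambda/2$. Hence $|x-y|\le Cr$. The maximum of $\Psi$ is bounded below by a positive constant, so $t>0$ and $u_1(x,t)>u_2(y,t)$ for small $r$.

Let $\xi=DG(\zeta)$. With $\lambda$ frozen, the gradients in the two jets of \eqref{sums} are
$$
\xi_1=\xi-KrDd(x)+O(r),\qquad \xi_2=\xi+KrDd(y),
$$
where $O(r)$ is uniform in $K$.

\textbf{Step 2.} We claim that, for large $K$, we have $B(x,\xi_1)<0$ if $x\in\partial\Omega$, and $B(y,\xi_2)>0$ if $y\in\partial\Omega$. Let $x\in\partial\Omega$. Since $\partial\Omega$ is $C^2$, we have $(x-y)\cdot\nu(x)\le Cr^2$.

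In case (a) this gives $\zeta\cdot\nu+\lambda\le Cr$, so $\lambda<\Lambda$. Therefore
$$
0\ge\partial_\lambda\Psi=r\big(\xi\cdot\nu_r(x)+\phi(x)\big).
$$
Thus $B(x,\xi)\le Cr$, and $B(x,\xi_1)\le(C-K)r<0$.

In case (b) it gives $\zeta\cdot\nu+\phi(x)\le Cr$. If $|\zeta|\ge\mu$, then $b_0(\xi)=\zeta$, so again $B(x,\xi)\le Cr$. Near such $\xi$, the function $B$ is smooth in $\xi$ and $B_\xi\cdot\nu\ge c>0$. Hence $B(x,\xi_1)\le(C-cK)r<0$. If $|\zeta|<\mu$, then $\phi(x)\le\mu+Cr$, which forces $\phi(x)\le-3\mu$. As $|\xi|^q\le\mu$, we get $B(x,\xi_1)\le-2\mu+o(1)<0$.

If $y\in\partial\Omega$, then $(x-y)\cdot\nu(y)\ge-Cr^2$, and the same argument applies with the signs reversed.

\textbf{Step 3.} By Step 2, the differential inequalities hold at both points. Let $S(\xi)=(Da_0(\xi))^{1/2}$, so that $\Delta_p\varphi=\operatorname{tr}(S(D\varphi)^2D^2\varphi)$. By \eqref{f},
$$
\gamma T^{-2}\le\tau_1-\tau_2\le\operatorname{tr}(S(\xi_1)^2X)-\operatorname{tr}(S(\xi_2)^2Y)+Cr.
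$$
For bounded $\eta,\eta'$, the right side of the inequality in \eqref{sums} is at most $Cr^{-1}|D^2G(\zeta)||\eta-\eta'|^2+o(1)$. We apply it to the corresponding columns of $S(\xi_1)$ and $S(\xi_2)$, add, and use \eqref{G}:
\begin{equation}\label{last}
\gamma T^{-2}\le Cr^{-1}|\xi|^{1-\theta}|S(\xi_1)-S(\xi_2)|^2+o(1).
\end{equation}
If $p=2$, then $S$ is constant and this is absurd. If $p>2$, then $S$ is homogeneous of degree $\frac{p-2}2$ and smooth away from $0$. Moreover $\xi$ is bounded and $|\xi_i-\xi|\le C_1r$. When $|\xi|\le2C_1r$, the first term on the right of \eqref{last} is at most $Cr^{p-2-\theta}$. Otherwise it is at most $Cr|\xi|^{p-3-\theta}\le C(r+r^{p-2-\theta})$. In both cases it tends to $0$, a contradiction.
\end{proof}

\subsection{Classical estimates}\label{classical}
The first two estimates define the exponents in Theorem~\ref{main}.

$\bullet$ Interior estimate \cite{D,T}. There are $\alpha_0\in(0,1]$ and $\e_0,C>0$ such that weak solutions of $\dv a_\e(Du)=g$ in $B_1$ satisfy
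\begin{equation}\label{int}
\|u\|_{C^{1,\alpha_0}(B_{1/2})}\le C\qquad\text{if }0\le\e\le\e_0\text{ and }|u|,|g|\le1.
\end{equation}
We allow any $\alpha_0$ with this property, in particular the optimal one used in \cite{GYZ}. The example $|x|^{p/(p-1)}$ shows that $\alpha_0\le1/(p-1)$. Since $a_{t\e}(t\xi)=t^{p-1}a_\e(\xi)$, a rescaling gives interior $C^{1,\alpha_0}$ bounds whenever $\e$, $u$ and $g$ are bounded.

$\bullet$ Conormal estimate \cite[Theorem 2]{L88}. There is $\alpha_1>0$ such that, if $\Delta_pu=g$ in $\Omega$ and $a_0(Du)\cdot\nu=-\phi$ on $\partial\Omega$ weakly, then $\|u\|_{C^{1,\alpha_1}(\Ob)}$ is bounded in terms of $\|u\|_\infty$, $\|g\|_\infty$ and $\|\phi\|_{C^2}$. We use this only to match the exponent in the second case of Theorem~\ref{main}.

$\bullet$ Schauder theory. We need three standard facts about nondegenerate problems.
\begin{itemize}
\item[(S1)] A $C^{1,\alpha}$ solution of \eqref{model} is smooth, up to $\partial H$, near every point where $Dw\ne0$. This follows from difference quotients and linear estimates; see \cite[Theorem 11.2]{ADN}.
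\item[(S2)] Let $0<\sigma\le\beta$. A linear uniformly elliptic equation with $C^\sigma$ coefficients and negative zeroth order coefficient, with an oblique condition $\mathbf b\cdot Dz=\psi$, $\mathbf b\in C^{1,\sigma}$, is uniquely solvable in $C^{2,\sigma}(\Ob)$ for data in $C^\sigma\times C^{1,\sigma}$ \cite[Section 6.7]{GT}.
\item[(S3)] For fixed $\e>0$, a $C^{2,\sigma}(\Ob)$ solution of \eqref{elleq} is bounded in $C^{2,\sigma}(\Ob)$ in terms of $\|u\|_{C^{1,\sigma}}$, $\|g\|_{C^\sigma}$ and $\|\phi\|_{C^{1,\sigma}}$; see \cite{L82} and \cite[Section 17.9]{GT}. (Linearize $b_\e$ at $Du(x_0)$. On $B_r(x_0)$ the error has $C^{1,\sigma}$ norm at most $Cr^\sigma[D^2u]_\sigma+C(1+\|u\|_{C^2})$, which the linear estimate absorbs.)
\end{itemize}

We end with two elementary consequences. First, by continuity and compactness,
\begin{equation}\label{flux}
\e_j\to0,\quad |\xi_j|\le C,\quad b_{\e_j}(\xi_j)\cdot\nu\to0\quad\Longrightarrow\quad\xi_j\cdot\nu\to0,\quad a_{\e_j}(\xi_j)\cdot\nu\to0.
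\end{equation}

\begin{lemma}\label{entire}
Assume $0<\gamma<\alpha_0$ and $|DW|\le C(1+|x|)^\gamma$. If $\dv a_\e(DW)=0$ weakly in $\R^n$, then $W$ is affine. The same holds in $H$ if $\int_Ha_\e(DW)\cdot D\psi=0$ for all $\psi\in C_c^\infty(\R^n)$, and then $W_n=0$.
\end{lemma}

\begin{proof}
Apply \eqref{int} to a fixed multiple of $R^{-1-\gamma}(W(Rx)-W(0))$, whose parameter $\e$ tends to $0$ as $R\to\infty$. This gives $[DW]_{\alpha_0;B_{R/2}}\le CR^{\gamma-\alpha_0}\to0$. In the second case, the even reflection of $W$ is a weak solution in $\R^n$.
\end{proof}

\section{Rigidity in the half-space}
The case $c=0$ of Theorem~\ref{liou} follows from Lemma~\ref{entire}, and the case $n=1$ is trivial. So let $c\ne0$ and $n\ge2$. We write $\xi=(\xi',\xi_n)$ and $D'$ for the tangential gradient, and we identify $\R^{n-1}$ with $\partial H$.

Where $Dw\ne0$, (S1) lets us write the equation as
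$$
A^{ij}(Dw)w_{ij}=0,\qquad A=Da_\e/(Da_\e)^{nn}.
$$
Here $A^{nn}=1$, $2\lambda_0I\le A\le\lambda_0^{-1}I$ and $|DA(\xi)|\le C/|\xi|$, with constants depending only on $n,p$. The boundary condition reads $w_n=\Gamma(D'w)$ with $\Gamma$ smooth. Implicit differentiation gives
$$
|D\Gamma|\le\ell:=|q-1|/\min\{1,q\},
$$
for all $\e$ and $c$. Both arguments below are localized by
$$
\chi(x)=|x-y_0|^2-|y_0|^2-1,\qquad y_0=(2\ell+1)e_n,\qquad\mathcal D=\{x\in\overline H:\chi(x)\le3\}.
$$
On $\mathcal D\cap\partial H$ we have $|x|\le2$. Hence
\begin{equation}\label{chi}
\chi\le0\quad\text{in }\overline{B_1^+},\qquad\chi_n+\ell|D'\chi|<0\quad\text{on }\mathcal D\cap\partial H.
\end{equation}

\begin{lemma}\label{flat}
Let $w_j\in C^{1,\alpha}_{\rm loc}(\overline H)$ solve \eqref{model} with parameters $\e_j\ge0$ and $c_j\ne0$. Assume that $Dw_j$ is bounded on bounded sets, uniformly in $j$, and that $w_j\to W$ locally uniformly in $\overline H$, where $D'W\equiv\xi_0$ is constant. Then $D'w_j\to\xi_0$ uniformly in $\overline{B_1^+}$.
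\end{lemma}

\begin{proof}
Fix $0<\Lambda\le1$, with $\Lambda\le|\xi_0|/2$ if $\xi_0\ne0$. Let $\omega(s)=s-s^2/4$ and $\psi=\chi_+^3$. Note that $|D\psi|^2\le C\psi$ in $\mathcal D$. For $x\in\mathcal D$ and $h\in\R^{n-1}$ with $|h|\le1$, put
$$
\Psi(x,h)=w_j(x+h)-w_j(x)-\xi_0\cdot h-\Lambda\omega(|h|)-\kappa\psi(x).
$$
It suffices to show that $\Psi\le0$ for a small $\kappa=\kappa(\Lambda)$ and all large $j$. Indeed, letting $h\to0$ then gives $|D'w_j-\xi_0|\le\Lambda$ in $\overline{B_1^+}$. Below, $C$ is independent of $j$, $\Lambda$ and $\kappa$.

\textbf{Step 1.} Suppose $\Psi$ has a positive maximum at $(x,h)$. Then $h\ne0$ and $\kappa\psi(x)\le C|h|$. For large $j$, uniform convergence gives $|h|<1$ and $\chi(x)<3$. Let $\xi_1=Dw_j(x+h)$, $\xi_2=Dw_j(x)$ and $\hat h=h/|h|$. The derivatives of $\Psi$ in $h$ and $x'$ vanish, so
$$
\xi_1'=\xi_0+\Lambda\omega'(|h|)\hat h,\qquad\xi_1'-\xi_2'=\kappa D'\psi.
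$$
If $x\in\partial H$, then by \eqref{chi}
$$
\Psi_{x_n}=\Gamma(\xi_1')-\Gamma(\xi_2')-\kappa\psi_n\ge-\kappa(\ell|D'\psi|+\psi_n)\ge0.
$$
Thus $\Psi_{x_n}=0$ in this case too, and $D\Psi=0$ in every case. It follows that
\begin{equation}\label{close}
|\xi_1-\xi_2|^2=\kappa^2|D\psi|^2\le C\kappa|h|.
\end{equation}
Since $\frac12\le\omega'\le1$, we have $|\xi_1|\ge\Lambda/2$. For $\kappa\ll\Lambda^2$ the segment $[\xi_1,\xi_2]$ therefore lies in $\{|\xi|\ge\Lambda/4\}$. By (S1), $\Psi$ is $C^2$ near $(x,h)$. As $D\Psi=0$, we get $D^2\Psi\le0$, even if $x\in\partial H$.

\textbf{Step 2.} Let $X=D^2w_j(x+h)$ and $Y=D^2w_j(x)$. For vectors $\eta,\eta'$ with the same $n$-th component, the inequality $D^2\Psi\le0$ gives
\begin{equation}\label{second}
X[\eta]-Y[\eta']\le\Lambda D^2_h\big(\omega(|h|)\big)[\eta-\eta']+C\kappa|\eta'|^2.
\end{equation}
Take the Cholesky factorization
$$
A(\xi)-\lambda_0\hat h\otimes\hat h=\Sigma(\xi)\Sigma(\xi)^T,
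$$
with $\Sigma$ upper triangular and with positive diagonal. Since $A^{nn}=1$, the last row of $\Sigma$ is $e_n$ for every $\xi$. Also $|D\Sigma(\xi)|\le C/|\xi|$.

So we may apply \eqref{second} to the corresponding columns of $\Sigma(\xi_1)$ and $\Sigma(\xi_2)$, using $D^2_h(\omega(|h|))\le I/|h|$. We also apply it to $\eta=-\eta'=\sqrt{\lambda_0}\,\hat h$, using $\omega''=-\frac12$. The left sides add up to $\operatorname{tr}(A(\xi_1)X)-\operatorname{tr}(A(\xi_2)Y)=0$. Hence, by \eqref{close},
$$
0\le-2\lambda_0\Lambda+\frac\Lambda{|h|}|\Sigma(\xi_1)-\Sigma(\xi_2)|^2+C\kappa\le-2\lambda_0\Lambda+\frac{C\kappa}\Lambda.
$$
This is false for $\kappa\ll\Lambda^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{liou}}]
\textbf{Step 1.} We show that $Dw$ is bounded. Suppose instead that $M(R)=\max_{\overline{B_R^+}}|Dw|\to\infty$. Fix $\gamma\in(\alpha,\alpha_0)$, and let $R_j$ maximize $M(R)R^{-\gamma}$ over $R\ge j$. The functions
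$$
w_j(x)=\frac{w(R_jx)-w(0)}{R_jM(R_j)}
$$
solve \eqref{model} with $\e_j,c_j\to0$ and $c_j\ne0$. They satisfy
$$
|Dw_j(x)|\le(1+|x|)^\gamma,\qquad\max_{\overline{B_1^+}}|Dw_j|=1,\qquad Dw_j(0)\to0.
$$
By \eqref{int}, a subsequence converges to some $W$, locally uniformly in $\overline H$ and in $C^1_{\rm loc}(H)$. By \eqref{flux}, the flux $a_{\e_j}(Dw_j)\cdot e_n$ tends to $0$ locally uniformly on $\partial H$. So Lemma~\ref{entire} applies: $W$ is affine and $W_n=0$. Lemma~\ref{flat} and $Dw_j(0)\to0$ now give $D'w_j\to0$ uniformly in $\overline{B_1^+}$.

Hence there are points $(x_j',d_j)\in\overline{B_1^+}$ at which $|\partial_nw_j|\to1$. By \eqref{flux}, $d_j>0$ for large $j$. The functions $d_j^{-1}\big(w_j(x_j'+d_jx)-w_j(x_j')\big)$ solve \eqref{model} with the same $\e_j,c_j$, and their gradients are bounded by $(2+|x|)^\gamma$. As above, a subsequence converges in $C^1_{\rm loc}(H)$ to a function independent of $x_n$. Evaluating the $x_n$-derivative at $e_n$ gives a contradiction.

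\textbf{Step 2.} It remains to prove that $D'w$ is constant. Then $Dw$ depends only on $x_n$, the equation says that $a_\e(Dw)\cdot e_n$ is constant, and so $w$ is affine.

We may assume $D'w\not\equiv0$ and, after scaling, $\sup_H|D'w|=1$. Choose points $z_j$ with $D'w(z_j)\to e$, $|e|=1$. Put $R_j=j(1+|z_j|)$ and $w_j(x)=(w(R_jx)-w(0))/R_j$. These functions solve the same problem as $w$. A subsequence converges to some $W$, locally uniformly in $\overline H$ and in $C^1_{\rm loc}(H)$.

The function $V=|D'w_j+e|^2$ satisfies $V\le4$, and $V(z_j/R_j)\to4$ with $z_j/R_j\to0$. Where $V>3$ we have $|Dw_j|>\frac12$. There we differentiate the equation tangentially, and use the equation itself to bound $\partial_{nn}w_j$ by the other second derivatives. Dropping the index $j$, we get
\begin{equation}\label{V}
A^{ik}V_{ik}=2\sum_{m<n}A^{ik}w_{mi}w_{mk}-A^{ik}_{\xi_l}w_{ik}V_l\ge c_0|D^2w|^2-C|D^2w||DV|\ge-C|DV|^2.
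\end{equation}
Differentiating the boundary condition gives $V_n=D\Gamma\cdot D'V$ on $\partial H$.

\textbf{Step 3.} We claim that $D'W(y_0)=e$. If not, there are $\delta_0\in(0,1)$ and $\rho\in(0,\frac12)$ such that $V\le4-\delta_0$ in $B_\rho(y_0)$ for large $j$. Let $\varphi=e^{-k\chi}-e^{-3k}$, with $k$ so large that $A^{il}\varphi_{il}\ge e^{-k\chi}$ in $\mathcal D\setminus B_\rho(y_0)$. Take $\delta>0$ with $\delta\max_{\mathcal D}\varphi<\delta_0$.

For large $j$, the value of $V+\delta\varphi$ at $z_j/R_j$ exceeds $4$. So at a maximum point of $V+\delta\varphi$ in $\mathcal D$ we have $\chi<3$ and $V>4-\delta_0>3$. In particular this point is not in $B_\rho(y_0)$. It is not on $\partial H$ either, because there $D'V=-\delta D'\varphi$, and \eqref{chi} would give
$$
(V+\delta\varphi)_n\ge\delta(\varphi_n-\ell|D'\varphi|)>0.
$$
Thus it is an interior point, $DV=-\delta D\varphi$, and \eqref{V} gives $0\ge\delta e^{-k\chi}-C\delta^2|D\varphi|^2$. This fails for small $\delta$, which proves the claim.

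We now have $W_e\le1$ in $H$ and $W_e(y_0)=1$. Near a point of $H$ where $W_e=1$, the function $W$ is smooth and $W_e$ solves a linear elliptic equation without zeroth order term. By the strong maximum principle, $\{W_e=1\}$ is open and closed in $H$. Since $|D'W|\le1$, we get $D'W\equiv e$. Lemma~\ref{flat} gives $\sup_{B_{R_j}^+}|D'w-e|\to0$, that is, $D'w\equiv e$.
\end{proof}

\section{Global H\"older regularity of $Du$}
\subsection{Elliptic problem}

\begin{proof}[\textbf{Proof of Theorem \ref{ell}}]
Suppose there are solutions whose norms $\|Du\|_\infty+[Du]_\alpha$ tend to infinity. Dividing by these norms, we obtain solutions $u_j$ of \eqref{elleq} with
$$
\|Du_j\|_\infty+[Du_j]_\alpha=1,\qquad\e_j+\|g_j\|_\infty+\|\phi_j\|_{C^{0,1}}\to0.
$$
We pass to subsequences freely. Up to additive constants, $u_j$ converges in $C^1(\Ob)$ to a solution of $\Delta_pu=0$ with $u_\nu=0$. Testing with $u$ shows that $Du=0$. Hence $\|Du_j\|_\infty\to0$ and $[Du_j]_\alpha\to1$. So there are points $x_j,y_j\in\Ob$ with
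$$
|Du_j(x_j)-Du_j(y_j)|\ge\tfrac12r_j^\alpha,\qquad 0<r_j:=|x_j-y_j|\to0.
$$

If $\operatorname{dist}(x_j,\partial\Omega)/r_j\to\infty$, let $z_j=x_j$. Otherwise we may assume that this ratio is bounded, and we let $z_j$ be a boundary point nearest to $x_j$. After a rotation, $\Omega_j=(\Omega-z_j)/r_j$ converges to $\R^n$ or to $H$, respectively. Put
$$
w_j(x)=r_j^{-1-\alpha}\big(u_j(z_j+r_jx)-u_j(z_j)\big),\qquad\xi_j=Dw_j(0),\qquad\tilde\e_j=r_j^{-\alpha}\e_j.
$$
Then $[Dw_j]_\alpha\le1$. Extend the fields $Dw_j-\xi_j$ to $\R^n$ with bounded H\"older seminorms. By the Arzel\`a-Ascoli theorem they converge locally uniformly. On the closure of the limit domain the limit is a gradient $Dw$, with $Dw(0)=0$ and $[Dw]_\alpha\le1$. By the choice of $x_j$ and $y_j$, it is not constant. We show that $w$ is affine, which is a contradiction.

The rescaled problem is
\begin{equation}\label{resc}
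\dv a_{\tilde\e_j}(Dw_j)=r_j^{1-\alpha(p-1)}g_j(z_j+r_jx),\qquad b_{\tilde\e_j}(Dw_j)\cdot\nu_j=-\tilde\phi_j.
\end{equation}
Here $\nu_j$ is the inward normal of $\Omega_j$, $\operatorname{Lip}\nu_j\le Cr_j$, and $\operatorname{Lip}\tilde\phi_j=o(r_j^{1-\alpha q})$. Recall that $\alpha<1$, $\alpha(p-1)\le1$ and $\alpha q\le1$. Let $m_j=(\tilde\e_j^2+|\xi_j|^2)^{1/2}$, and note that $m_j\le r_j^{-\alpha}$ for large $j$.

\textbf{Case 1:} $m_j$ is bounded. Then $\xi_j\to\xi$ and $\tilde\e_j\to\e$, and the right side of the equation in \eqref{resc} tends to $0$. In the half-space case $\tilde\phi_j(0)$ is bounded, so $\tilde\phi_j$ tends to a constant. Thus $w+\xi\cdot x$ is an entire solution or a solution of \eqref{model}. It is affine by Lemma~\ref{entire} or Theorem~\ref{liou}.

\textbf{Case 2:} $m_j\to\infty$. Let $(\tilde\e_j,\xi_j)/m_j\to(\e,\xi)\ne0$. By homogeneity,
\begin{align*}
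m_j^{2-p}\big(a_{\tilde\e_j}(Dw_j)-a_{\tilde\e_j}(\xi_j)\big)&\to Da_\e(\xi)Dw,\\
m_j^{1-q}\big(b_{\tilde\e_j}(Dw_j)-b_{\tilde\e_j}(\xi_j)\big)&\to Db_\e(\xi)Dw,
\end{align*}
locally uniformly. Both matrices are symmetric and positive definite. Since $1\le m_j\le r_j^{-\alpha}$, we have $m_j^{1-s}r_j^{1-\alpha s}\le1$ for $s=p-1$ and for $s=q$. The case $s=p-1$ gives $\dv(Da_\e(\xi)Dw)=0$. In $\R^n$, the classical Liouville theorem shows that $w$ is affine.

In the half-space case, we subtract the boundary conditions at $x$ and at $0$. For bounded $x\in\partial\Omega_j$,
$$
m_j^{1-q}\big|\big(b_{\tilde\e_j}(Dw_j(x))-b_{\tilde\e_j}(\xi_j)\big)\cdot\nu_j(x)\big|\le o(1)\,m_j^{1-q}r_j^{1-\alpha q}+Cm_jr_j\to0.
$$
Hence $\mathbf b\cdot Dw=0$ on $\partial H$, where $\mathbf b=Db_\e(\xi)e_n$ and $\mathbf b\cdot e_n>0$. After a linear change of variables, $\mathbf b\cdot Dw$ is harmonic in a half-space, vanishes on its boundary and grows sublinearly. By odd reflection it vanishes identically. So $w$ is constant in the direction $\mathbf b$ and extends to an entire solution. Again $w$ is affine.
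\end{proof}

\subsection{Parabolic problem}
Fix a small $\e>0$, which also serves as the time step. Fix $\alpha$ as in Theorem~\ref{ell}, and $0<\sigma<\min\{\alpha,\beta\}$. Define
$$
Pu=u-\e\big(\dv a_\e(Du)+f(x,u)\big),\qquad\mathcal X=\{u\in C^{2,\sigma}(\Ob):b_\e(Du)\cdot\nu=-\phi_\e\text{ on }\partial\Omega\}.
$$
Note that $u_0\in\mathcal X$.

\begin{lemma}\label{res}
The map $P:\mathcal X\to C^\sigma(\Ob)$ is onto, and $\|u-\tilde u\|_\infty\le\|Pu-P\tilde u\|_\infty$ for $u,\tilde u\in\mathcal X$.
\end{lemma}

\begin{proof}
At a positive maximum of $u-\tilde u$ we have $Du=D\tilde u$. On $\partial\Omega$ this holds because the tangential gradients agree and the boundary condition determines the normal one. Hence $D^2u\le D^2\tilde u$ at that point. Since $f_z\le0$, we get $u-\tilde u\le Pu-P\tilde u$ there. Exchanging $u$ and $\tilde u$ proves the inequality.

Given $h\in C^\sigma(\Ob)$, consider the set of $s\in[0,1]$ for which $Pu=(1-s)Pu_0+sh$ has a solution in $\mathcal X$. It contains $0$, and it is open by (S2) and the implicit function theorem. The inequality just proved bounds $\|u\|_\infty$ uniformly in $s$, and hence also $\|\dv a_\e(Du)\|_\infty$. Theorem~\ref{ell} then bounds $u$ in $C^{1,\alpha}(\Ob)$, and (S3) bounds it in $C^{2,\sigma}(\Ob)$. So the set is also closed, and it contains $1$.
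\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]~

$\bullet$ Existence.

First, $|\dv a_\e(Du_0)|\le C$ uniformly in $\e$. This is clear for $p\ge2$. For $p<2$, on $\{Du_0\ne0\}$ we have
$$
|\dv a_\e(Du_0)|\le C|Du_0|^{p-2}|D^2u_0|\le C|D(a_0(Du_0))|\le C
$$
by \eqref{u0}, while $D^2u_0=0$ almost everywhere on $\{Du_0=0\}$.

Define $u^0=u_0$ and $u^k\in\mathcal X$ by $Pu^k=u^{k-1}$, that is,
\begin{equation}\label{rothe}
\frac{u^k-u^{k-1}}\e=\dv a_\e(Du^k)+f(x,u^k).
\end{equation}
By Lemma~\ref{res},
$$
\|u^{k+1}-u^k\|_\infty\le\|u^1-u^0\|_\infty\le\|u_0-Pu_0\|_\infty\le C\e.
$$
Thus $|\dv a_\e(Du^k)|\le C$. Theorem~\ref{ell} gives $\|Du^k\|_{C^\alpha(\Ob)}\le C$, uniformly in $k$ and $\e$, for each $\alpha<\alpha_0$ with $\alpha\le1/q$.

Interpolate linearly between the values $u^k$ at the times $k\e$, and let $\e\to0$. A subsequence converges in $C^1(\Ob)$, locally uniformly in $t$, to a function $u$ which is Lipschitz on $\Ob\times[0,\infty)$. It satisfies $u(\cdot,0)=u_0$, and $B(x,Du)=0$ pointwise on $\partial\Omega$. By \eqref{rothe}, $u_t=\Delta_pu+f(x,u)$ weakly. Moreover, for every $t\ge0$,
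\begin{equation}\label{slice}
\|Du(\cdot,t)\|_{C^\alpha(\Ob)}+\|\Delta_pu(\cdot,t)\|_{L^\infty(\Omega)}\le C.
\end{equation}

We check that $u$ is a viscosity supersolution; the subsolution property is symmetric. Let $\varphi$ be a test function at $(x_0,t_0)$. If $x_0\in\partial\Omega$, then $\varphi$ and $u$ have the same tangential gradient there, and $\varphi_\nu\le u_\nu$. Hence $B(x_0,D\varphi)\le B(x_0,Du)=0$.

If $x_0\in\Omega$, we argue as in \cite{JLM}. Suppose \eqref{visc} fails. Then $\varphi_t-\Delta_p\varphi-f(x,u)\le-\delta<0$ for $x\ne x_0$ in a neighborhood $Q$ of $(x_0,t_0)$. Since $a_0(D\varphi)$ is continuous, a cutoff around $x_0$ shows that this inequality holds weakly in all of $Q$. For small $\eta>0$, the Lipschitz function $z=(\varphi+\eta-u)_+$ has compact support in $Q$ and is not identically zero. We subtract the equation for $u$ and test with $z$:
$$
0\le\iint_Q\Big(z_tz+\big(a_0(D\varphi)-a_0(Du)\big)\cdot Dz\Big)\le-\delta\iint_Qz<0.
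$$
This is a contradiction.

$\bullet$ Regularity.

The bound \eqref{slice} gives \eqref{holder} for $t=s$ in the first case. It also shows that each $u(\cdot,t)$, minus a constant, is uniformly bounded and has uniformly bounded $p$-Laplacian. So the conormal estimate and \eqref{int} give \eqref{holder} for $t=s$ in the other two cases.

For the dependence on time, apply the interpolation inequality
$$
\|Dz\|_\infty\le C\big(\rho^{-1}\|z\|_\infty+\rho^\alpha[Dz]_\alpha\big)
$$
to $z=u(\cdot,t)-u(\cdot,s)$, with $\rho=|t-s|^{1/(1+\alpha)}$ small. In the third case we do this on a smooth domain between $\Omega'$ and $\Omega$. Since $\|z\|_\infty\le C|t-s|$, we obtain $\|Dz\|_\infty\le C|t-s|^{\alpha/(1+\alpha)}$. For larger $|t-s|$ this holds because $Du$ is bounded.

$\bullet$ Uniqueness.

Apply Lemma~\ref{comp} to two Lipschitz solutions, in both orders.
\end{proof}

\end{document}
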